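# A short proof of Kahle's bound on the Betti numbers of random Vietoris–Rips complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahle proved that the Vietoris–Rips complex at scale $r$ on $n$ uniform points of a convex body in $\mathbb R^d$ satisfies $\mathbb E\beta_k=O(nW^ke^{-cW})$, where $W=nr^d$. We give a self-contained proof of about one page. Each face determines a ball of radius $r/4$, and the faces whose ball contains a sample point cancel in pairs. The same observation gives contractibility in the connected regime. A variant finds the best constant $c$ in the range $1\ll W\ll\log n$.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a convex body, that is, a compact convex set with nonempty interior. Write $|K|$ for its volume, $D$ for its diameter, and $\nu$ for the uniform probability measure on it. Balls $B(p,s)$ are closed, and $\kappa$ is the volume of the unit ball.

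For a finite set $X\subset K$, the Vietoris–Rips complex $R=R(X;r)$ has as its faces the subsets of $X$ of diameter at most $r$, including the empty set. We write $\beta_k$ for its $k$th reduced Betti number over any field. For $k\ge1$ this is the usual Betti number. In probabilistic statements, $X$ consists of $n$ independent points with law $\nu$, and $W=nr^d$.

**Theorem 1.** *For all $n\ge1$, $r>0$ and $k\ge0$,*
$$\mathbb E\beta_k\le 4\,(\kappa/|K|)^k\; nW^ke^{-cW},\qquad\text{where } c=(4D)^{-d}.$$
*In particular, $\mathbb E\beta_k=o(n)$ if $W\to\infty$. If $\partial K$ is $C^1$ and $r\le r_0(K)$, the bound also holds with $c=\kappa/(3\cdot4^d|K|)$, which depends only on $d$ and the volume of $K$.*

This is the main theorem of Kahle [K, Theorem 5.1], with explicit constants. As in [K], the constant $c$ does not depend on $k$. The last sentence is Kahle's remark that $c$ does not depend on the shape of $K$. Remark 1 shows that this needs a restriction on $r$.

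### Previous work

Kahle sorts the sample by distance from an origin and matches each face, where possible, by adding its earliest common neighbour. He checks that this is a discrete gradient field and applies Forman's discrete Morse theory. From each critical face he extracts an auxiliary sample point. A geometric lemma then bounds the volume of an intersection of balls that must be empty.

This is the only proof of the bound that I know in the literature. Giunti, Houry, Kerber and Söls [GHKS] give a degree-one variant for the cube. Bobrowski and Skraba [BS] count the changes in homology along the whole Rips filtration, one edge at a time, in their work on persistence.

Kahle deduces that $R$ is asymptotically almost surely (a.a.s.) $k$-connected when $W\ge C_k\log n$ [K, Theorem 6.5], and asks whether it is contractible. Müller and Stehlík [MS] proved that it is, using two nerve theorems, a specially constructed cover, and dismantlable graphs. For dense deterministic samples, Attali, Lieutier and Salinas [ALS] prove collapsibility in convex domains. Wang and Zhou [WZ] prove contractibility in normed spaces using the Jung constant and the nerve theorem.

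### What is new

Nerves of convex sets can be collapsed by sweeping. This idea is due to Wegner [We], and [ALS] uses it with a growing sphere. Bauer and Edelsbrunner [BE] similarly group faces by the solution of a convex program.

We sweep the balls of radius $3r/4$. Their nerve is in general larger than $R$, but adding a vertex within $r/4$ of the sweep point keeps a face inside $R$, because $3r/4+r/4=r$. This gives the deterministic inequality of Lemma 2, which holds for every finite sample, dense or not. It simplifies the known proofs in three ways.

- **There is no analysis of critical faces.** A face survives exactly when one ball, determined by that face alone, is empty. No auxiliary vertex is needed, and independence applies at once.
- **No intersection of balls has to be measured.** The only volume needed is that of a single ball centred in $K$. This also handles the boundary of $K$.
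- **One lemma gives both the Betti bound and contractibility.** It uses only elementary collapses, at the single scale $r$. Forman's theorem and the nerve theorem are not needed.

Section 2 is the entire proof of Theorem 1, and Section 3 treats the connected regime. Section 4 finds the optimal $c$, a result that is new as far as I know.

## 2. Proof of Theorem 1

Translate $K$ so that $0\in K$. For a finite set $\sigma\subset K$ of diameter at most $r$, put
$$P(\sigma)=\{p\in K:\ |p-x|\le 3r/4\ \text{ for all }x\in\sigma\}.$$

This compact convex set is nonempty by Jung's classical inequality, whose proof we recall. For $\sigma\neq\emptyset$, choose probability weights $\lambda$ on $\sigma$, with mean $m\in K$, that maximise the variance
$$V=\tfrac12\sum_{x,y\in\sigma}\lambda_x\lambda_y|x-y|^2\le r^2/2.$$
For $x\in\sigma$, the weights $(1-t)\lambda+t\delta_x$ have variance $(1-t)V+t(1-t)|x-m|^2$, which is at most $V$. Letting $t\downarrow0$ gives $|x-m|^2\le V<(3r/4)^2$. So $m\in P(\sigma)$.

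Define the **anchor** $a(\sigma)$ to be the unique point of $P(\sigma)$ nearest to $0$. Call a face $\sigma$ of $R$ **bad** if $B(a(\sigma),r/4)$ contains no point of $X$.

**Lemma 2.** *For every finite $X\subset K$, the Betti number $\beta_k$ is at most the number of bad $k$-faces. If no face is bad, then $R$ collapses to a point.*

*Proof.* Anchors have two properties.

**(A)** *If $\tau\subset\sigma$, then either $a(\tau)=a(\sigma)$ or $|a(\tau)|<|a(\sigma)|$.*

This holds because $P(\tau)\supset P(\sigma)$ and nearest points are unique.

**(B)** *If a face $\sigma$ has anchor $p$, and $z\in X\cap B(p,r/4)$, then $\sigma\cup\{z\}$ and $\sigma\setminus\{z\}$ are faces with anchor $p$.*

Every vertex of $\sigma$ is within $3r/4+r/4=r$ of $z$, so $\sigma\cup\{z\}$ is a face. Its anchor is $p$, since $p\in P(\sigma\cup\{z\})\subset P(\sigma)$. Now suppose that $P(\sigma\setminus\{z\})$ had a point $p'$ nearer to $0$ than $p$. A small step from $p$ towards $p'$ would stay in $P(\sigma\setminus\{z\})$ and within $3r/4$ of $z$. It would therefore reach a point of $P(\sigma)$ nearer to $0$ than $p$, which is impossible.

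Group the faces into classes according to their anchor $p$. Build $R$ by adding the classes in order of increasing $|p|$, breaking ties arbitrarily. By (A), every stage is a simplicial complex. There are two kinds of step.

*The ball $B(p,r/4)$ contains no point of $X$.* All the new faces are bad. Each new $k$-face raises the dimension of the space of $k$-cycles by at most one, and no boundaries are lost. So $\beta_k$ rises by at most the number of new $k$-faces.

*The ball $B(p,r/4)$ contains a point $z\in X$.* By (B), the class splits into pairs $\{\tau,\tau\cup\{z\}\}$ with $z\notin\tau$. Delete these pairs in order of decreasing size. When the turn of $\tau$ comes, the only remaining face that properly contains it is $\tau\cup\{z\}$, so the deletion is an elementary collapse. Thus the new stage collapses onto the previous one, and $\beta_k$ is unchanged. (In the first class, which contains $\emptyset$, we keep the last pair and are left with the point $z$.)

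Both assertions follow. ∎

*Proof of Theorem 1.* We may assume $n>k$ and $r\le D$, since otherwise $\beta_k=0$. We first check that
$$\nu(B(p,r/4))\ge cr^d\qquad\text{for all }p\in K.\tag{1}$$
Shrinking $K$ towards $p$ by the factor $r/(4D)$ gives a subset of $K\cap B(p,r/4)$. This proves (1) with $c=(4D)^{-d}$.

For the second value of $c$, let $\partial K$ be $C^1$. The fraction of $B(p,s)$ lying in $K$ is continuous in $p\in K$. By convexity it is nondecreasing as $s\downarrow0$, and its limit is $1$ or $1/2$. By compactness it exceeds $1/3$ for all $p\in K$ once $s$ is small, which again gives (1).

Now fix $k+1$ of the sample points. They form a face only if all lie within $r$ of the first, which has probability at most $(\kappa r^d/|K|)^k$. Their positions determine the anchor. The face is bad only if the other $n-k-1$ points all miss the ball of radius $r/4$ around that anchor. By Lemma 2 and (1),
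$$\mathbb E\beta_k\le\binom n{k+1}\Big(\frac{\kappa r^d}{|K|}\Big)^k(1-cr^d)^{n-k-1}\le\frac{e^{k+1}}{(k+1)!}\Big(\frac{\kappa}{|K|}\Big)^k nW^ke^{-cW}.$$
Finally, $e^j/j!<4$ for every $j$. ∎

## 3. The connected regime, and two remarks

The following corollary contains [K, Theorem 6.5], with a constant independent of $k$. It also recovers the answer to Kahle's question given in [MS].

**Corollary 3.** *Let $c$ be either constant of Theorem 1, with $\partial K$ of class $C^1$ for the second. If $W\ge 2^dc^{-1}\log n$, then $R$ a.a.s. collapses to a point.*

*Proof.* By Lemma 2, it suffices that every point of $K$ be within $r/4$ of $X$. This event is monotone in $r$, so we may assume $W=2^dc^{-1}\log n$. A maximal $r/8$-separated subset of $K$ has $O(r^{-d})=o(n)$ points, and the balls of radius $r/8$ around them cover $K$. By (1) with $r/2$ in place of $r$, each of these balls misses $X$ with probability at most $e^{-cW/2^d}=1/n$. So a.a.s. they all meet $X$. ∎

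**Remark 1 (shape independence needs small $r$).** Let $d\ge2$ and $r=1$. Let $K$ be an ellipsoid of volume $1$ centred at $0$, so long and thin that $\nu(B(0,2))\le\varepsilon$. Its interior contains a rectangle centred at $0$ with sides shorter than $1$ and diagonals longer than $1$. With probability $\Omega((1-\varepsilon)^n)$, four sample points lie near the corners and all the others lie outside $B(0,2)$. In that case $\beta_1\ge1$. So for $r=1$, no $c>0$ serves all smooth convex bodies of volume $1$.

**Remark 2 (Čech complexes).** Consider the Čech complex of the balls $B(x,r/2)$, $x\in X$. Replace $3r/4$ by $r/2$ in the definition of $P(\sigma)$. The faces are then exactly the sets with $P(\sigma)\ne\emptyset$, because projection onto $K$ does not increase distances. Replace $B(p,r/4)$ by the open ball of radius $r/2$. Properties (A) and (B) still hold, so Theorem 1 and Corollary 3 hold for the Čech complex too. This includes [K, Theorem 6.1].

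## 4. The optimal constant

This section is not needed for Theorem 1. It uses three classical facts [E]:

- A bounded sequence of nonempty compact convex sets has a convergent subsequence in the Hausdorff metric.
- Every set of diameter at most $r$ lies in a convex body of constant width $r$, and such a body has diameter $r$.
- Among planar bodies of constant width $1$, the Reuleaux triangle has the least area.

Let $v_d$ be the least volume of a body of constant width $1$ in $\mathbb R^d$. Thus $v_2=(\pi-\sqrt3)/2$.

**Theorem 4.** *Let $d\ge2$, and suppose that $W\to\infty$ and $W=o(\log n)$.*

(a) *For every fixed $k$, we have $\mathbb E\beta_k=O(nW^ke^{-v_dW/|K|})$.*

(b) *Let $v>v_d$. For every sufficiently large fixed $k$, we have $\mathbb E\beta_k\ge ne^{-vW/|K|}$ for large $n$. If $d=2$, this holds for every $k\ge2$.*

So in this range, $v_d/|K|$ is the largest $c$ for which Kahle's bound holds for all $k$.

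*Proof of (a).* We use bodies as anchors. Let $\mathcal C$ be the family of bodies of constant width $r$ that meet $K$. It is compact, and closed under Minkowski combinations $(1-t)C+tC'$ with $0\le t\le 1$. The support function $h_C$ is linear under these combinations, so $F(C)=\int_{S^{d-1}}h_C^2$ is continuous and strictly convex on $\mathcal C$.

For a face $\sigma$, let $C(\sigma)$ be the unique minimiser of $F$ among the members of $\mathcal C$ that contain $\sigma$. Property (A) holds with $F(C(\sigma))$ in place of $|a(\sigma)|$.

Property (B) holds for every $z\in X$ in the interior of $C(\sigma)$. Indeed, $\sigma\cup\{z\}\subset C(\sigma)$, so this set is a face with the same minimiser. Suppose some $C'\in\mathcal C$ containing $\sigma\setminus\{z\}$ had smaller $F$. Then for small $t>0$, the body $(1-t)C(\sigma)+tC'$ would contain $\sigma$ and also have smaller $F$, which is impossible.

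The proof of Lemma 2 now bounds $\beta_k$ by the number of $k$-faces $\sigma$ for which the interior of $C(\sigma)$ misses $X$. If the first vertex of $\sigma$ is farther than $r$ from $\partial K$, then $C(\sigma)\subset K$, so $\nu(C(\sigma))\ge v_dr^d/|K|$. The first vertex is within $r$ of $\partial K$ with probability $O(r)$. Counting as in Section 2 gives
$$\mathbb E\beta_k=O\big(nW^k(e^{-v_dW/|K|}+r)\big).$$
The term $r=n^{-1/d+o(1)}$ is negligible, since $e^{-v_dW/|K|}=n^{-o(1)}$. ∎

*Proof of (b).* We plant cross-polytopes, as in [K], and arrange that each has a maximal face. Maximal faces of random Rips complexes are studied in [IY].

Let $C_0$ have constant width $1$ and volume $v_d$. Put $C=(1-\varepsilon)C_0+\varepsilon B(0,1/2)$, with $\varepsilon>0$ so small that $|C|<v$. The body $C$ has constant width $1$ and a unique outer unit normal $u(y)$ at each $y\in\partial C$. Hence exactly one point of $C$ is at distance $1$ from $y$, namely $y^*=y-u(y)$. The ball $B(y^*,1)$ contains $C$ and lies in the supporting half-space at $y$. It follows that $C=\bigcap_{y\in\partial C}B(y,1)$.

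Choose a dense sequence of distinct points $y_0,y_1,\dots$ in $\partial C$, with $y_i\ne y_j^*$ for all $i,j$. For all large $k$,
$$\Big|\bigcap_{i=0}^kB(y_i,1)\Big|<v.\tag{2}$$
If $d=2$, take $C_0$ to be the Reuleaux triangle, $\varepsilon$ small, and $y_0,y_1,y_2$ close to its corners. Then (2) holds for every $k\ge2$.

Fix such a $k$, and choose $\eta>0$ so that $A=\bigcap_{i=0}^kB(y_i,1+\eta)$ still has volume less than $v$. Among the $2k+2$ points $y_i,y_i^*$, all distances are less than $1$ except $|y_i-y_i^*|=1$. Dilating this configuration slightly, we find disjoint small balls $U_i,U_i^*\subset A$, lying within $\eta$ of $y_i,y_i^*$ respectively, with the following property. Any choice of one point from each ball spans, at scale $1$, the boundary of a cross-polytope, which is a $k$-sphere.

Place $\Theta(r^{-d})$ disjoint translates of $rA$ in $K$. Call a translate *successful* if it contains one sample point in each of its $2k+2$ small balls and no other sample point. This has probability
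$$\Theta(W^{2k+2})\,\big(1-|A|r^d/|K|\big)^{n-2k-2}.$$

In a successful translate, consider the $k$-face whose vertices lie in the copies of $U_0,\dots,U_k$. A common neighbour of its vertices would lie in the translate, so it would be one of the starred points. But each starred point is nonadjacent to its partner. The face therefore lies in no $(k+1)$-face, and has coefficient zero in every boundary. It also belongs to only one of the planted spheres. So the spheres of the successful translates are linearly independent in homology, and
$$\mathbb E\beta_k\ge\Omega(nW^{2k+1})\,e^{-(1+o(1))|A|W/|K|}\ge ne^{-vW/|K|}$$
for large $n$. ∎
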